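# Exact Poisson residuals and optimal goodness-of-fit tests for marked Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point process model on the line can be checked by a change of time, which turns the data into a Poisson process exactly when the model is right. We obtain a spatial counterpart for every locally stable marked Gibbs model with finite range. A local randomized transformation of the data is exactly Poisson in every phase, and it loses no information: for any stationary point process, the specific relative entropy of the residuals with respect to the Poisson process equals that of the data with respect to the model. For exponential families with integer-valued statistics, such as the Strauss model, a single transformation works for all parameter values at once and retains the entropy distance from a regular ergodic alternative to the whole family. We deduce goodness-of-fit tests whose Type-I error is controlled in finite windows and whose p-values decrease at the best possible exponential rate against stationary ergodic alternatives. No mixing or uniqueness assumption is made.

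## 1 Introduction

For a point process on the line, model checking rests on the time-change theorem [22, 21]. Rescaling time by the compensator gives a Poisson process, so the null law of any diagnostic is known exactly. The rescaled process is Poisson only if the compensator is the true one.

In space there is no natural ordering. Baddeley et al. [1] therefore defined residuals from the Georgii–Nguyen–Zessin formula; see also [2]. Coeurjolly and Lavancier [5] proved that these residuals are asymptotically Gaussian for stationary finite-range Gibbs models, even under phase transition. They derived $\chi^2$ tests of asymptotically correct level and left the question of power open. The general tests reviewed in [8] rely on a chosen summary statistic, and only see departures which affect that statistic.

Exact transformations to a Poisson process have been obtained by rescaling along one coordinate [27], by thinning along clans of ancestors [20], and by superposition for finite processes [19]. They concern a fully specified model. For Markov fields on a lattice, the residuals of [28] are independent within each conclique. Two obstacles stand in the way of a complete theory for stationary Gibbs processes. Several Gibbs measures may share the same conditional intensity, so a transformation sending all of them to the Poisson process cannot be invertible, and it might erase departures from the model. Moreover, the parameter is unknown, and estimating it destroys exactness.

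This paper overcomes both obstacles. We construct residuals which are exactly Poisson in every phase and which preserve the specific relative entropy of *every* stationary law (Theorem 2). In particular, a stationary process is Gibbs if and only if its residuals are Poisson. For exponential families with integer-valued statistics, we construct residuals involving *no parameter at all*. They are exactly Poisson for all parameters and phases, and they preserve the entropy distance from a regular ergodic alternative to the family (Theorem 3). This leads to tests that are valid in finite windows, consistent, and optimal in the sense of Bahadur (Theorem 4). To our knowledge, these statements are new even for the Strauss model.

Several ingredients are borrowed. The nested decomposition of a Markov field appears in [16]. The Poisson embedding of a finite Gibbs process along an ordering is due to [11, 14], and the exponential race of Section 4 comes from [17, 15]. We run both backwards, from the data to the noise. Conditioning on sufficient statistics is a classical source of exact tests [4, 18], and mixtures of likelihood ratios are a classical source of universal tests [26]. For independent samples and finitely many null laws, He and Cheng [10] recently showed that exact pivotality costs no information asymptotically. Appendix A follows the block method for the equivalence of ensembles [13, 9]. Our main observation is that the residuals in a large cube determine the data, away from a thin region, up to a choice whose cost is negligible compared with the volume.

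Section 2 gives the background and defines the residuals, whose properties are stated in Section 3. Section 4 removes the parameter, Section 5 presents the tests, and Section 6 checks the assumptions on classical models. These residuals involve partition functions and are costly in large cubes. Section 7 gives a variant which needs only the conditional intensity, and which is still exact and still characterizes the model. Proofs are in Section 8 and Appendix A.

## 2 Background on marked Gibbs point processes and definition of Poisson residuals

### 2.1 General notation

The mark space $\mathbb M$ is standard Borel and carries a probability measure. Its product with Lebesgue measure on $\mathbb R^d$ is denoted by $\mu$. For a marked point $x$, we write $x\in\Lambda$ when its location is in $\Lambda$, and $x_1$ is the first coordinate of this location. The symbol $|\cdot|$ denotes volume, cardinality or the uniform norm.

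Let $\Omega$ be the space of locally finite configurations with distinct locations, $\Omega_\Lambda$ those contained in $\Lambda$, and $\varphi_\Lambda$ the restriction of $\varphi$ to $\Lambda$. For bounded $\Lambda$, let $\pi_\Lambda$ be the Poisson law with intensity $\mu$ on $\Lambda$ and put $\sigma_\Lambda=e^{|\Lambda|}\pi_\Lambda$. The measures $\sigma_\Lambda$ factorize over disjoint sets, and $\int z^{|\omega|}\sigma_\Lambda(d\omega)=e^{z|\Lambda|}$.

If $\Phi$ has law $Q$, then $Q_\Lambda$ is the law of $\Phi_\Lambda$. The relative entropy is
$$H(Q|P)=\sup_{g\text{ bounded}}\{Q(g)-\log P(e^g)\}.\tag{1}$$
It decreases under randomized maps, and $Q(\log E)\le H(Q|P)$ whenever $E\ge0$ and $P(E)\le1$.

Cubes are half-open, with sides parallel to the axes. Given the range $D>0$ below, $C^+$ is the cube $C$ enlarged by $D$ on each side, and $\partial C=C^+\setminus C$ is its *frame*.

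### 2.2 Marked Gibbs point processes

A model is given by its Papangelou conditional intensity $\lambda(x,\varphi)$, the exponential of minus the local energy.

**[Mod]** The function $\lambda$ is measurable and translation invariant, with $0\le\lambda\le z<\infty$. It depends on $\varphi$ only through the points within uniform distance $D$ of $x$, and
$$\lambda(x,\varphi)\lambda(y,\varphi\cup x)=\lambda(y,\varphi)\lambda(x,\varphi\cup y).$$

Hard cores are allowed. For a finite configuration $\omega$, let $\lambda(\omega,\eta)$ be the product of the conditional intensities obtained by adding the points of $\omega$ to $\eta$ one at a time. It does not depend on their order. For bounded $\Lambda$, set
$$Z_\Lambda(\eta)=\int\lambda(\omega,\eta)\,\sigma_\Lambda(d\omega)\in[1,e^{z|\Lambda|}],\qquad \gamma_\Lambda(d\omega|\eta)=\frac{\lambda(\omega,\eta)}{Z_\Lambda(\eta)}\,\sigma_\Lambda(d\omega),$$
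and $\gamma^\emptyset_\Lambda=\gamma_\Lambda(\cdot|\emptyset)$.

A law $P$ is a *Gibbs measure* if, for every bounded $\Lambda$, the law of $\Phi_\Lambda$ given $\Phi_{\Lambda^c}$ is $\gamma_\Lambda(\cdot|\Phi_{\Lambda^c})$. The laws $\gamma_{\Lambda'}(\cdot|\eta)$ satisfy the corresponding identity for $\Lambda\subset\Lambda'$. Gibbs measures exist under **[Mod]**; see [7]. They need be neither unique nor stationary.

The next statement is the variational principle; see for instance [6]. We include a proof because its ingredients are needed later.

**Proposition 1.** *Assume **[Mod]**. Let $Q$ be stationary and let $P$ be a Gibbs measure. As the side of the cube $C$ tends to infinity, the limit*
$$K(Q)=\lim |C|^{-1}H(Q_C|P_C)=\lim|C|^{-1}H(Q_C|\gamma_C^\emptyset)$$
*exists in $[0,\infty]$. It vanishes if and only if $Q$ is a Gibbs measure.*

### 2.3 Definition of the Poisson residuals

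Fix $L_0>0$ and put $L_{k+1}=3L_k+4D$. A cube of side $L_{k+1}$ has $3^d$ *children* of side $L_k$, arranged in a grid with gaps $D$ between them and along its boundary. Let $B_k$ be the cube of side $L_k$ centered at the origin, which is the middle child of $B_{k+1}$. Let $\mathcal T$ be the set of all the $B_k$ and their descendants.

The *cell* $A_B$ of $B\in\mathcal T$ is $B$ minus its children, with $A_B=B$ for cubes of side $L_0$. The cells partition $\mathbb R^d$, and the frame of each child lies in the cell of its parent.

We reveal the cell of a parent before those of its children, and sweep each cell along the first coordinate. For $x\in A_B$, put
$$\mathcal P_x=\partial B\cup\{y\in A_B:y_1<x_1\},\qquad F_x=B\setminus\mathcal P_x,$$
$$\lambda^\sharp(x,\varphi)=\int\lambda(x,\omega\cup\varphi_{\mathcal P_x})\,\gamma_{F_x}(d\omega|\varphi_{\mathcal P_x})
=\lambda(x,\varphi_{\mathcal P_x})\frac{Z_{F_x}(\varphi_{\mathcal P_x}\cup x)}{Z_{F_x}(\varphi_{\mathcal P_x})}.\tag{2}$$
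This function takes values in $[0,z]$. It is defined from $\lambda$ alone, without reference to a phase.

**Definition 1.** Let $\Phi$ be any point process. Independently of $\Phi$, take independent uniform variables $U_x$ on $[0,1]$ and a Poisson process $N'$ on $\mathbb R^d\times\mathbb M\times[0,z]$ with intensity $\mu\otimes du$. The *Poisson residuals* are
$$N=\{(x,U_x\lambda^\sharp(x,\Phi)):x\in\Phi\}\ \cup\ \{(x,u)\in N':u>\lambda^\sharp(x,\Phi)\}.$$

We write $\Pi$ for the law of $N'$.

The construction is local: for $B\in\mathcal T$, the restriction $N_B$ uses the data only in $B^+$. The cubes of side $L_k$ cover an asymptotic proportion $(1+2D/L_k)^{-d}$ of space.

Given the configuration $\eta$ in $\partial B$, the construction can be reversed. Go through the points $(x,u)$ of $N_B$ in the above order, and keep $x$ when $u\le\lambda^\sharp(x,\cdot)$, computed from $\eta$ and the points already kept. Call the result $G_B(N;\eta)$. Whatever the law of $\Phi$,
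$$G_B(N;\Phi_{\partial B})=\Phi_B.\tag{3}$$

## 3 Exact distribution and conservation of information

**Theorem 2.** *Assume **[Mod]**.*

*(a) If $B\in\mathcal T$ and $\Phi_B$ has law $\gamma_B(\cdot|\eta)$, with an arbitrary configuration $\eta$ in $\partial B$, then $N_B$ has law $\Pi_B$. Hence $N$ has law $\Pi$ under every Gibbs measure.*

*(b) If $\Phi$ has an arbitrary stationary law $Q$, then*
$$\lim_{k\to\infty}|B_k|^{-1}H\big(\mathrm{Law}(N_{B_k})\,\big|\,\Pi_{B_k}\big)=K(Q).$$

*(c) A stationary point process is Gibbs for $\lambda$ if and only if $N$ has law $\Pi$.*

**Remark 1.** The conditional mean of $|N_\Lambda|$ given $\Phi$ is
$$z|\Lambda|-\Big(\int_\Lambda\lambda^\sharp(x,\Phi)\,\mu(dx)-|\Phi_\Lambda|\Big).$$
The term in parentheses is the raw innovation of [5], with $\lambda^\sharp$ in place of $\lambda$. By (a), the quadrat counts of $N$ are independent Poisson variables. Any test of the Poisson hypothesis can be applied to $N$, with no covariance to estimate.

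**Remark 2.** Part (b) does not follow from (3) alone. The frame is not part of $N_B$ and may carry an infinite amount of information. Under phase transition, no map recovers $\Phi$ from $N$ in all phases.

## 4 Residuals free of the parameter

We now consider exponential families $\lambda_\theta(x,\varphi)=\lambda_0(x,\varphi)e^{-\theta\cdot v(x|\varphi)}$, $\theta\in\mathbb R^p$. Let $v(\omega|\eta)$ be the sum of the increments $v$ obtained by adding the points of $\omega$ to $\eta$. For a cube $B$, put
$$W^\theta_B(t|\eta)=\int\lambda_\theta(\omega,\eta)\mathbf 1\{v(\omega|\eta)=t\}\,\sigma_B(d\omega)=e^{-\theta\cdot t}\,W_B^0(t|\eta).$$
A value $t$ is *attainable* in $B$ if $W^0_B(t|\emptyset)>0$.

**[Exp]** The function $\lambda_0$ satisfies **[Mod]**. The function $v$ is measurable, $\mathbb Z^p$-valued, translation invariant and of range $D$, and $v(\omega|\eta)$ does not depend on the order of insertion. For some $\kappa,r\ge0$,
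$$|v(x|\varphi)|\le\kappa\big(1+|\{y\in\varphi:|y-x|\le D\}|\big)^r.$$
The values attainable in some cube generate the group $\mathbb Z^p$.

The parameter set $\Theta$ consists of all $\theta$ for which $\lambda_\theta$ is bounded. It need not be compact. We write $Z^\theta$, $\gamma^\theta$ and $K(Q;\theta)$ for the objects attached to $\lambda_\theta$.

### 4.1 Construction

Let $T_B=v(\Phi_B|\Phi_{\partial B})$. When $W^0_B(t|\eta)>0$, conditioning $\gamma_B^\theta(\cdot|\eta)$ on $T_B=t$ gives a law $\gamma_B(\cdot|\eta,t)$ which does not depend on $\theta$.

For $B\in\mathcal T$ with cell $A$ and children $B^i$, set
$$Y_B=\big(\Phi_A,(T_{B^i})_i\big).$$
Let $q$ be the probability on $\mathbb Z^p$ proportional to $(1+|t|)^{-p-1}$, and let $\rho_B=\pi_A\otimes\bigotimes_i q$. Under $\gamma_B(\cdot|\eta,t)$, the density of $Y_B$ with respect to $\rho_B$ is
$$f_B\big(\xi,(t_i)\,\big|\,\eta,t\big)=\frac{e^{|A|}\lambda_\theta(\xi,\eta)}{W^\theta_B(t|\eta)}\ \prod_i\frac{W^\theta_{B^i}(t_i|\xi)}{q(t_i)}\ \mathbf 1\Big\{v(\xi|\eta)+\sum_it_i=t\Big\}.\tag{4}$$
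The right-hand side is the same for all $\theta$. For cubes without children, the products and sums over $i$ are empty. We set $f_B=0$ when $W^0_B(t|\eta)=0$.

**Definition 2.** For each $B\in\mathcal T$, take a standard exponential variable $\mathcal E_B$ and a Poisson process $R'_B$ of pairs $(y,s)$, $s>0$, with intensity $\rho_B\otimes ds$. These are all independent, and independent of $\Phi$. With $f=f_B(\cdot|\Phi_{\partial B},T_B)$, put
$$R_B=\{(Y_B,\mathcal E_Bf(Y_B))\}\cup\{(y,s)\in R'_B:s>\mathcal E_Bf(y)\}$$
if $f(Y_B)>0$, and $R_B=\emptyset$ otherwise. The *parameter-free residuals* are $R=(R_B)_{B\in\mathcal T}$.

Let $\widetilde\Pi$ be the law of $(R'_B)_{B\in\mathcal T}$, a Poisson process on the disjoint union of the underlying spaces. A superscript $B$, as in $R^B$, denotes the family indexed by $B$ and its descendants.

There is again a reverse map $G_B(R;\eta,t)$. Select the point of $R_B$ minimizing $s/f_B(y|\eta,t)$. It provides the configuration in the cell and the statistics of the children, and the procedure is repeated in each child. If no component of $R^B$ is empty, then
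$$G_B(R;\Phi_{\partial B},T_B)=\Phi_B.\tag{5}$$

### 4.2 Main result

Define the pressure by
$$\psi(\theta)=\sup_{\ell>0}\,(\ell+D)^{-d}\log Z^\theta_{[0,\ell)^d}(\emptyset)\in[0,\infty],\qquad\theta\in\mathbb R^p.$$
It is convex, lower semicontinuous, and finite on $\Theta$.

If $Q$ is stationary and ergodic with $\mathbf E_Q|\Phi_{[0,1)^d}|^{r+1}<\infty$, then $T_C/|C|$ converges in $L^1$ along large cubes to a vector $\tau(Q)$; see Section 8.3. Such a law is called *regular* if it satisfies the following condition.

**[Reg]** The function $\theta\mapsto\psi(\theta)+\theta\cdot\tau(Q)$ tends to infinity as $|\theta|\to\infty$, and one of its minimizers $\theta^\star$ belongs to $\Theta$.

This function is the limiting negative log-likelihood, up to a constant. So **[Reg]** asks for a best-fitting parameter which does not escape to infinity. It does not require $Q$ to be close to the model or to be mixing, nor $\psi$ to be differentiable. Section 6 gives a simple sufficient condition.

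**Theorem 3.** *Assume **[Exp]**.*

*(a) For every $\theta\in\Theta$, $B\in\mathcal T$ and boundary condition $\eta$, the family $R^B$ has law $\widetilde\Pi^B$ under $\gamma^\theta_B(\cdot|\eta)$. Hence $R$ has law $\widetilde\Pi$ under every Gibbs measure of every parameter $\theta\in\Theta$.*

*(b) If $\Phi$ has a regular law $Q$, then*
$$\lim_{k\to\infty}|B_k|^{-1}H\big(\mathrm{Law}(R^{B_k})\,\big|\,\widetilde\Pi^{B_k}\big)=K(Q;\theta^\star)=\min_{\theta\in\Theta}K(Q;\theta).$$

*(c) Let $Q$ be stationary, with almost all ergodic components regular. Then $R$ has law $\widetilde\Pi$ if and only if $Q$ is a mixture of Gibbs measures of the family.*

## 5 Goodness-of-fit tests

The data are observed in $\Lambda_k=B_k^+$, with $k\ge1$. The null hypothesis is that $\Phi$ is Gibbs for some member of a family $(\lambda_\theta)_{\theta\in\Theta}$. We consider three frameworks.

- **Framework 1.** There is a single model, satisfying **[Mod]**.
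- **Framework 2.** The family satisfies **[Exp]**.
- **Framework 3.** The set $\Theta$ is a compact metric space, and all models satisfy **[Mod]** with the same $z$ and $D$. If $\theta_n\to\theta$, then $\lambda_{\theta_n}(\omega,\emptyset)\to\lambda_\theta(\omega,\emptyset)$ for $\sigma_C$-almost every $\omega$, for every cube $C$.

An *admissible alternative* is any stationary ergodic law with finite intensity in Frameworks 1 and 3, and any regular law in Framework 2.

### 5.1 The test statistics

For a bounded measurable function $g$ on $\Omega_C$ and a cube $B$, put
$$S_Bg(\varphi)=|C^+|^{-1}\int_{\{a\in\mathbb R^d:\ a+C^+\subset B\}}g\big((\varphi-a)_C\big)\,da.$$
For each integer $\ell\ge1$, fix a countable algebra generating the $\sigma$-field of $\Omega_{[0,\ell)^d}$. Let $(g_j)_{j\ge1}$ enumerate the rational-valued simple functions on these algebras.

Let $B=B_k$, with cell $A$ and children $B^i$. For configurations $\omega_i\in\Omega_{B^i}$ and probabilities $\kappa_i$ on $\Omega_{B^i}$, define
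$$\mathcal L\big((\omega_i);(\kappa_i)\big)=\sum_{j\ge1}2^{-j}\prod_i\frac{\exp S_{B^i}g_j(\omega_i)}{\kappa_i(\exp S_{B^i}g_j)}.$$
It has mean one under $\bigotimes_i\kappa_i$. Our statistics average $\mathcal L$ over the ways of decoding the residuals:
$$E_k(N)=2^{-|N_A|}\sum_{\xi}\mathcal L\big((G_{B^i}(N;\xi));(\gamma_{B^i}(\cdot|\xi))\big),\tag{6}$$
$$E_k(R)=\sum_{((\xi,(t_i)),\,s)\in R_B}(1+s)^{-2}\,\mathcal L\big((G_{B^i}(R;\xi,t_i));(\gamma_{B^i}(\cdot|\xi,t_i))\big).\tag{7}$$
In (6), $\xi$ runs over the subsets of $N_A$, with the coordinate $u$ deleted. In (7), undefined terms are omitted, and we set $E_k(R)=\infty$ if some component of $R^B$ is empty.

The test proceeds as follows.

- **Step 1.** Compute $N$ in Framework 1, or $R$ in Framework 2, and the value $e$ of the statistic (6) or (7).
- **Step 2.** With an independent uniform variable $U$, put $\widehat\alpha_k=\mathbb P(E_k>e)+U\,\mathbb P(E_k=e)$. Here $\mathbb P$ refers to Poisson residuals, of law $\Pi$ or $\widetilde\Pi$.
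- **Step 3.** Reject at level $\alpha$ if $\widehat\alpha_k\le\alpha$.

In Framework 3, compute (6) for each $\theta$ with the same auxiliary variables, and put $\widehat\alpha_k=\min(1,\sup_\theta 1/E_k^\theta)$. Outer probabilities are used if this supremum is not measurable.

### 5.2 Level and optimality

**Theorem 4.** *Let $K_0(Q)=\inf_{\theta\in\Theta}K(Q;\theta)$.*

*(a) For every $k\ge1$, every $\alpha\in(0,1)$ and every Gibbs measure $P$ of the family, $P(\widehat\alpha_k\le\alpha)=\alpha$ in Frameworks 1 and 2, and $P(\widehat\alpha_k\le\alpha)\le\alpha$ in Framework 3.*

*(b) Under every admissible alternative $Q$,*
$$-|\Lambda_k|^{-1}\log\widehat\alpha_k\longrightarrow K_0(Q)\quad\text{in probability}.$$
*The limit is positive unless $Q$ satisfies the null hypothesis, so the test is consistent.*

*(c) Let $\alpha'_k$ be any randomized functions of $\Phi_{\Lambda_k}$ such that $P(\alpha_k'\le\alpha)\le\alpha$ for all $\alpha$ and all Gibbs measures $P$ of the family. For every admissible $Q$ with $K_0(Q)<\infty$ and every $\varepsilon>0$,*
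$$Q\big(-|\Lambda_k|^{-1}\log\alpha'_k\ge K_0(Q)+\varepsilon\big)\longrightarrow0.$$

The competitor in (c) may be designed for $Q$, whereas $\widehat\alpha_k$ does not depend on $Q$.

**Remark 3.** Any sufficiently large cubic window is a translate of some $B_k^+$ for a suitable $L_0$. The estimates in the proofs use only $B_k$ and its children, so the results hold along any sequence of cubic windows whose sides tend to infinity.

## 6 Application to classical models

**Proposition 5.** *Assume **[Exp]** and $\psi=\infty$ outside $\Theta$. Let $Q$ be stationary and ergodic with $\mathbf E_Q|\Phi_{[0,1)^d}|^{r+1}<\infty$. If $Q_C$ is equivalent to $\lambda_0(\omega,\emptyset)\sigma_C(d\omega)$ for every cube $C$, then $Q$ is regular.*

*Strauss model.* Here $\lambda_0=1$ and $v(\omega|\emptyset)$ consists of the number of points and the number of close pairs. The values $(1,0)$ and $(2,1)$ generate $\mathbb Z^2$. We have $\Theta=\mathbb R\times[0,\infty)$, and the partition function is infinite when $\theta_2<0$ [12]. Thus the test of Framework 2 has size exactly $\alpha$ for all activities and interaction strengths. It is optimal against every stationary ergodic process with finite second moments whose local laws are equivalent to the Poisson law.

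*Bounded statistics.* If $v$ is bounded, then $\Theta=\mathbb R^p$ and the condition on $\psi$ is void. This covers the two-type Widom–Rowlinson model with unknown activities, which has a phase transition [25].

*Other families.* Framework 3 covers the area-interaction model and Strauss or hard-core models with unknown radii, over compact parameter sets.

**Remark 4.** Some restrictions are needed in Theorem 3. For the Strauss family, the hard-core process with the same radius has Poisson residuals $R$, although it corresponds to $\theta_2=\infty$. For real-valued statistics, exact conditioning can remove too much. If $s_1,s_2$ are two pair counts, conditioning on $s_1+\sqrt2\,s_2$ fixes both, and makes the test blind to a larger family.

## 7 Residuals without partition functions

Assume **[Mod]**, and run the usual spatial birth-and-death process $(\Phi_s)_{s\ge0}$ from $\Phi_0=\Phi$. Each point dies at rate one. Proposals $(x,u,s)$ form a Poisson process $\Xi$ with intensity $\mu\otimes du\otimes ds$, where $u\in[0,z]$. A proposal is accepted if $u\le\lambda(x,\Phi_{s-})$.

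**Definition 3.** The *dynamical residuals* $M$ consist of the rejected proposals together with one point $(x,U\lambda(x,\Phi_s),s)$ for each death of a point $x$ at time $s$. The variables $U$ are independent and uniform on $[0,1]$.

This construction is a space-time relative of those in [19, 20]. It commutes with translations and needs one evaluation of $\lambda$ per event.

**Theorem 6.** *(a) Under every Gibbs measure, $M$ has the law of $\Xi$. The same is true in a bounded window when the outside configuration is kept fixed.*

*(b) Let $\Phi$ have a stationary law $Q$. If $M$ has the law of $\Xi$ up to time $T$, then $K(Q)\le ze^{-T}$. Consequently, $Q$ is Gibbs if and only if $M$ has the law of $\Xi$.*

We do not know whether $M$ also conserves the specific relative entropy.

## 8 Proofs

### 8.1 Proof of Proposition 1

**Lemma 7.** *Let $C$ be a cube and $\eta$ a configuration outside $C^+$. Then*
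$$Z_C(\emptyset)\le Z_{C^+}(\eta)\le e^{z|\partial C|}Z_C(\emptyset).$$
*The law of $\Phi_C$ under $\gamma_{C^+}(\cdot|\eta)$ has a density between $e^{-z|\partial C|}$ and $e^{z|\partial C|}$ with respect to $\gamma_C^\emptyset$.*

*Proof.* Insert the points of $C$ first. They do not interact with $\eta$. Integrating over the frame leaves the weight $\lambda(\omega,\emptyset)Z_{\partial C}(\omega\cup\eta)$ for $\omega\in\Omega_C$. The second factor lies in $[1,e^{z|\partial C|}]$, which gives both claims. ∎

For bounded $g$ on $\Omega_C$, define
$$c(g)=\frac{\log\gamma_C^\emptyset(e^g)+z|\partial C|}{|C^+|},\qquad K_g(Q)=\frac{Q_C(g)}{|C^+|}-c(g).$$

**Lemma 8.** *For cubes $B$ of side $L\to\infty$, uniformly in the outside configuration $\eta$,*
$$\log\gamma_B(e^{S_Bg}|\eta)\le|B|c(g)+O(L^{d-1}).$$
*The constant depends only on $g,z,D$. If $Q$ is stationary, then $\mathbf E_QS_Bg/|B|\to Q_C(g)/|C^+|$. If $Q$ is also ergodic, then $S_Bg/|B|$ converges in $L^1$ to this value.*

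*Proof.* The function $S_Bg$ is an average, over the shifts of a grid, of sums of translates of $g$. Each sum involves $|B|/|C^+|+O(L^{d-1})$ disjoint translates of $C^+$ contained in $B$. By Jensen's inequality, it suffices to bound the exponential moment of each sum. Condition successively on the outside of each translate of $C^+$. By Lemma 7, each contributes a factor at most $e^{z|\partial C|}\gamma^\emptyset_C(e^g)$. The other claims follow from stationarity and the mean ergodic theorem. ∎

By Lemma 7, the two entropies in Proposition 1 are either both infinite or differ by at most $z|\partial C|$. By (1) and Lemma 8,
$$\liminf_B|B|^{-1}H(Q_B|\gamma_B^\emptyset)\ \ge\ \sup_{g\text{ on }\Omega_C}K_g(Q)=\frac{H(Q_C|\gamma_C^\emptyset)-z|\partial C|}{|C^+|}$$
for every cube $C$. Letting $C$ grow proves that the limit exists. The supremum in (1) may be restricted to rational simple functions on a generating algebra, so
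$$K(Q)=\sup_jK_{g_j}(Q).\tag{8}$$

If $Q$ is Gibbs, take $P=Q$ to get $K(Q)=0$. Conversely, assume $K(Q)=0$. Let $\Delta$ be a cube, and let $g$ be a bounded function of $\Phi_C$, where $C\supset\Delta^+$. Write $\gamma_\Delta g$ for the result of integrating out $\Phi_\Delta$, and set $\tilde g=g-\log\gamma_\Delta e^g$.

Take $n$ disjoint translates of $C$ in a large cube $B$, with $n\sim|B|/|C|$. Since $\gamma_\Delta e^{\tilde g}=1$, successive conditioning shows that the product of the corresponding translates of $e^{\tilde g}$ has mean one under $\gamma^\emptyset_B$. Hence
$$nQ(\tilde g)\le H(Q_B|\gamma_B^\emptyset)=o(|B|),$$
and so $Q(g)\le Q(\log\gamma_\Delta e^g)$. Replace $g$ by $\pm\varepsilon g$ and let $\varepsilon\to0$ to obtain $Q(g)=Q(\gamma_\Delta g)$. Thus $Q$ is Gibbs. ∎

### 8.2 Proof of Theorem 2

*First step: the law in one cell.* Let $A=A_B$ and $F(s)=B\setminus\{y\in A:y_1<s\}$. For $s<s'$, decompose a configuration according to its first point in the strip $F(s)\setminus F(s')$. For any fixed $\zeta$, this gives
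$$Z_{F(s)}(\zeta)=Z_{F(s')}(\zeta)+\int_{F(s)\setminus F(s')}\lambda(x,\zeta)Z_{F(x_1)}(\zeta\cup x)\,\mu(dx).$$
So $s\mapsto Z_{F(s)}(\zeta)$ is absolutely continuous, and
$$\frac{Z_{F(s')}(\zeta)}{Z_{F(s)}(\zeta)}=\exp\Big(-\int_{F(s)\setminus F(s')}\lambda(x,\zeta)\frac{Z_{F(x_1)}(\zeta\cup x)}{Z_{F(x_1)}(\zeta)}\,\mu(dx)\Big).$$

Let $\xi\in\Omega_A$ have distinct first coordinates, and write $a(x)=\lambda^\sharp(x,\eta\cup\xi)$. Use the last identity between consecutive points of $\xi$, and use (2) at these points. The factors telescope:
$$\prod_{x\in\xi}a(x)\ \exp\Big(-\int_Aa\,d\mu\Big)=\lambda(\xi,\eta)\frac{Z_{B\setminus A}(\eta\cup\xi)}{Z_B(\eta)}.$$
The right-hand side is the density of $\Phi_A$ under $\gamma_B(\cdot|\eta)$ with respect to $\sigma_A$.

A given value of $N_A$ arises from exactly one division into data points and added points, namely the one found by the reverse map. Its Janossy density with respect to $\mu\otimes du$ is therefore
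$$\Big(\prod_{x\in\xi}a(x)\,e^{-\int_Aa\,d\mu}\Big)\Big(\prod_{x\in\xi}\frac1{a(x)}\Big)\,e^{-\int_A(z-a)\,d\mu}=e^{-z|A|}$$
almost everywhere. Hence $N_A$ has law $\Pi_A$.

*Second step: proof of (a).* We use induction on the generation of $B$. Given $\Phi_A$ and the auxiliary variables in $A$, the configurations in the children are independent, with laws $\gamma_{B^i}(\cdot|\Phi_A)$. By induction, their residuals are conditionally independent with laws $\Pi_{B^i}$. These laws do not depend on the conditioning, which proves (a).

Combining (a) with (3) shows that, for every $\eta$,
$$N\sim\Pi\quad\Longrightarrow\quad G_B(N;\eta)\sim\gamma_B(\cdot|\eta).\tag{9}$$

*Third step: upper bound in (b).* Let $B=B_k$. The process $N_B$ is a randomized function of $\Phi_{B^+}$, and has law $\Pi_B$ under $\gamma^\emptyset_{B^+}$. Thus
$$H(\mathrm{Law}(N_B)|\Pi_B)\le H(Q_{B^+}|\gamma^\emptyset_{B^+}).\tag{10}$$
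By Proposition 1, the upper limit in (b) is at most $K(Q)$.

*Fourth step: lower bound.* Under $\Pi$, the restrictions $N_A$ and $N_{B^i}$ are independent. By (9), each of the $2^{|N_A|}$ terms of the sum in (6) has conditional mean one given $N_A$. Therefore
$$\Pi(E_k)=1.\tag{11}$$

Now let $\Phi\sim Q$. One of the terms in (6) corresponds to $\xi=\Phi_A$. By (3), the decoded configurations in this term are the true $\Phi_{B^i}$. Keep only this term, and only the index $j$ in $\mathcal L$. Lemma 8 gives
$$\log E_k(N)\ge\sum_i\big(S_{B^i}g_j(\Phi)-|B^i|c(g_j)\big)-\big(|\Phi_A|+|N'_A|+j\big)\log2-O(L_k^{d-1}).\tag{12}$$

The cell $A$ has volume $O(L_k^{d-1})$. If $Q$ has finite intensity, then (11) and (12) yield
$$\liminf_k|B_k|^{-1}H(\mathrm{Law}(N_{B_k})|\Pi_{B_k})\ge\liminf_k|B_k|^{-1}\mathbf E_Q\log E_k(N)\ge K_{g_j}(Q).$$
We conclude by (8).

If $Q$ has infinite intensity, then $|N_B|\ge|\Phi_B|$ has infinite mean. Under $\Pi$ it has exponential moments, so both sides of (10) are infinite. This proves (b).

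Part (c) follows from (a), (b) and Proposition 1. ∎

For later use, if $Q$ is ergodic with finite intensity, then (12), Lemma 8 and (8) give
$$Q\big(\log E_k(N)\ge b|B_k|\big)\to1\qquad\text{for every }b<K(Q).\tag{13}$$

### 8.3 Proof of Theorem 3

*First step: proof of (a).* Let $f$ be a probability density with respect to $\rho$, and let $R'$ be Poisson with intensity $\rho\otimes ds$. The finite ratios $s/f(y)$ form a unit Poisson process on the half-line, so there is almost surely a unique minimizer. Apply the Mecke formula to this minimizer, with the change of variable $s=wf(y)$. For $F\ge0$ we obtain
$$\mathbf EF(R')=\int f(y)\,\rho(dy)\int_0^\infty e^{-w}\,\mathbf EF\Big(\{(y,wf(y))\}\cup\{(y',s')\in R':s'>wf(y')\}\Big)\,dw.$$
Thus $R_B$ has the law of $R'_B$ whenever $Y_B$ has density $f$.

For $\xi\in\Omega_A$ and $\omega_i\in\Omega_{B^i}$, the finite range gives
$$\lambda_\theta\Big(\xi\cup\bigcup_i\omega_i,\eta\Big)=\lambda_\theta(\xi,\eta)\prod_i\lambda_\theta(\omega_i,\xi),\qquad v\Big(\xi\cup\bigcup_i\omega_i\,\Big|\,\eta\Big)=v(\xi|\eta)+\sum_iv(\omega_i|\xi).$$
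These identities prove (4). They also show that, under $\gamma_B(\cdot|\eta,t)$ and given $Y_B=(\xi,(t_i))$, the children are independent with laws $\gamma_{B^i}(\cdot|\xi,t_i)$.

The induction of Section 8.2 now shows that $R^B\sim\widetilde\Pi^B$ under $\gamma_B(\cdot|\eta,t)$. Averaging over $t$ proves (a).

By (5), the map $G_B(\cdot;\eta,t)$ sends $\widetilde\Pi$ to $\gamma_B(\cdot|\eta,t)$. Condition on $R_B$ in (7) and use Campbell's formula. This gives
$$\widetilde\Pi(E_k)\le\int_0^\infty(1+s)^{-2}ds=1.\tag{14}$$

*Second step: the sufficient statistics.* Insert the points of $\Phi_C$ in the lexicographic order $\prec$. Both $T_C$ and $v(\Phi_C|\emptyset)$ differ from
$$\sum_{x\in\Phi_C}v\big(x\,\big|\,\{y\in\Phi:y\prec x\}\big)$$
only in the terms with $x$ within distance $D$ of $C^c$. By **[Exp]** and the moment assumption, these terms contribute $o(|C|)$ in $L^1$. The mean ergodic theorem shows that $T_C/|C|$ and $v(\Phi_C|\emptyset)/|C|$ converge in $L^1$ to the same constant $\tau(Q)$.

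*Third step: growth of the statistic.* Let $Q$ be regular. In this step all quantities refer to $\theta^\star$, and $z\ge1$ bounds $\lambda_{\theta^\star}$. Let $C$ be $B=B_k$ or one of its children. Lemma 7 and the definition of $\psi$ give, uniformly in $t$ and $\eta$,
$$\log W_C(t|\eta)\le\log Z_C(\eta)\le|C|\psi(\theta^\star)+o(|B|).\tag{15}$$
Theorem 9 of Appendix A and the second step give
$$\log W_C(T_C|\Phi_{\partial C})\ge|C|\psi(\theta^\star)-o_P(|B|).\tag{16}$$

These bounds have two consequences. First, conditioning on the sufficient statistic changes an expectation by at most a subexponential factor:
$$\gamma_{B^i}(e^{S_{B^i}g_j}|\Phi_A,T_{B^i})\le\frac{Z_{B^i}(\Phi_A)}{W_{B^i}(T_{B^i}|\Phi_A)}\,\gamma_{B^i}(e^{S_{B^i}g_j}|\Phi_A)\le e^{|B^i|c(g_j)+o_P(|B|)}.$$
Second, insert (15) and (16) in (4). Since $\sum_i|B^i|\le|B|$ and $\psi\ge0$,
$$\log f_B(Y_B|\Phi_{\partial B},T_B)\le|A|+|\Phi_A|\log z-\sum_i\log q(T_{B^i})+o_P(|B|)=o_P(|B|).$$

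If a component of $R^B$ is empty, then $E_k(R)=\infty$. Otherwise, keep in (7) only the point which carries $Y_B$. Its weight $(1+s)^{-2}$ is $e^{-o_P(|B|)}$, and by (5) it decodes the true data. Lemma 8 and (8) then give
$$Q\big(\log E_k(R)\ge b|B_k|\big)\to1\qquad\text{for every }b<K(Q;\theta^\star).\tag{17}$$

*Fourth step: conclusion.* By (14),
$$H\big(\mathrm{Law}(R^B)\,\big|\,\widetilde\Pi^B\big)\ge\mathbf E_Q\log\frac{1+E_k(R)}2.$$
The integrand is at least $-\log2$. So (17) shows that the lower limit in (b) is at least $K(Q;\theta^\star)$. By (a) and the argument for (10), the upper limit is at most $K(Q;\theta)$ for every $\theta\in\Theta$. This proves (b).

In (c), sufficiency follows from (a). Conversely, if $R\sim\widetilde\Pi$, then $E_k(R)$ is tight by (14). Applying (17) to the ergodic components shows that almost every component $Q'$ has $K(Q';\theta^\star(Q'))=0$. It is then Gibbs by Proposition 1. ∎

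### 8.4 Proof of Theorem 4

*Level.* In Frameworks 1 and 2, the residuals are exactly Poisson under the null hypothesis, so $\widehat\alpha_k$ is uniform. In Framework 3, under a Gibbs measure with parameter $\theta$, the event $\widehat\alpha_k\le\alpha$ implies $E_k^\theta\ge1/\alpha$. Now apply (11) and Markov's inequality.

*Lower bound in (b).* In Frameworks 1 and 2, Markov's inequality gives $\widehat\alpha_k\le1/E_k$. The lower bound follows from (13) and (17).

In Framework 3, $\theta\mapsto K_{g_j}(Q;\theta)$ is continuous by dominated convergence. The only dependence on $\theta$ in the right-hand side of (12) is through $c(g_j)$. Hence, for each $J$,
$$|B_k|^{-1}\inf_\theta\log E_k^\theta\ge\min_\theta\max_{j\le J}K_{g_j}(Q;\theta)-o_P(1).$$
The continuous functions $\max_{j\le J}K_{g_j}(Q;\cdot)$ increase to $K(Q;\cdot)$ on a compact set. Their minima therefore increase to $K_0(Q)$, and this infimum is attained.

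In all three frameworks the infimum defining $K_0(Q)$ is thus attained. By Proposition 1, it vanishes only under the null hypothesis.

*Proof of (c).* The argument follows [3, 24]. Fix $\theta$ with $K:=K(Q;\theta)<\infty$, and a Gibbs measure $P$ for $\lambda_\theta$. For large $k$, put $\ell_k=\log(dQ_{\Lambda_k}/dP_{\Lambda_k})$. We first show that $\ell_k/|\Lambda_k|\to K$ in $L^1(Q)$.

Let $E_k$ be the statistic (6) for $\lambda_\theta$. By (11), $\mathbf E_Q(E_ke^{-\ell_k})\le1$. Markov's inequality and (13) give $Q(\ell_k\ge b|\Lambda_k|)\to1$ for every $b<K$. Since also $\mathbf E_Q\ell_k^-\le1$, we get $\mathbf E_Q(K-\ell_k/|\Lambda_k|)^+\to0$. By Proposition 1, $\mathbf E_Q\ell_k/|\Lambda_k|\to K$. The convergence in $L^1$ follows.

A change of measure now gives
$$Q\big(\alpha_k'\le e^{-(K+\varepsilon)|\Lambda_k|}\big)\le Q\big(\ell_k>(K+\varepsilon/2)|\Lambda_k|\big)+e^{-\varepsilon|\Lambda_k|/2}\longrightarrow0.$$
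Choosing a minimizing $\theta$ proves (c). Applying (c) to $\widehat\alpha_k$ completes the proof of (b). ∎

### 8.5 Proof of Proposition 5

Put $\tau=\tau(Q)$ and fix $a\in\mathbb R^p\setminus\{0\}$. The attainable values contain $0$ and span $\mathbb R^p$. So some cube $C$ has attainable values $y_1,y_2$ with $a\cdot y_2<a\cdot y_1$.

Call a translate of $C$ *good* if its frame is empty and its statistic equals $y_1$. By the equivalence assumption, this has positive $Q$-probability. Pack $B=[0,L)^d$ with a grid of disjoint translates of $C^+$. For some $c>0$, at least $cL^d$ of the corresponding translates of $C$ are good, with probability bounded away from zero. Also $v(\Phi_B|\emptyset)/L^d\to\tau$ in probability.

For large $L$, we can therefore find a value $y=L^d(\tau+o(1))$ and a set $I$ of at least $cL^d$ translates such that the event
$$\{v(\Phi_B|\emptyset)=y\text{ and all translates in }I\text{ are good}\}$$
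has positive probability under $Q$. By equivalence, it has positive probability under $\gamma_B^\emptyset$ for $\lambda_0$.

Under the latter law, condition on the configuration outside these translates, with empty frames. Their contents are then independent copies of $\gamma_C^\emptyset$, up to translation. Hence $y'=y+|I|(y_2-y_1)$ is attainable in $B$. For a large fixed $L$, we have $a\cdot y'/(L+D)^d<a\cdot\tau$. Consequently,
$$\psi(sa)+s\,a\cdot\tau\ \ge\ \frac{\log W^0_B(y'|\emptyset)-s\,a\cdot y'}{(L+D)^d}+s\,a\cdot\tau\longrightarrow\infty\qquad(s\to\infty).$$

A lower semicontinuous convex function which is finite at $0$ and tends to infinity along every ray has compact sublevel sets. So the minimum is attained. The pressure is finite at a minimizer, which therefore lies in $\Theta$. ∎

### 8.6 Proof of Theorem 6

Consider chains of $n$ proposals with decreasing times in $[0,T]$, starting in a given bounded set, with consecutive locations within distance $D$. Their expected number is at most $c^n/n!$ for some $c$. So the evolution in a bounded set up to time $T$ depends on finitely many proposals and initial points. The process is therefore well defined, and it agrees locally with the dynamics in all sufficiently large windows.

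*(a)* In a bounded window $\Lambda$ with outside configuration $\eta$, the dynamics is reversible with respect to $\gamma_\Lambda(\cdot|\eta)$ [23]. Given the path, $\Xi$ consists of two independent parts:

- the births, with independent heights $u$ uniform on $[0,\lambda(x,\Phi_{s-})]$;
- a Poisson process on the region $\{u>\lambda(x,\Phi_{s-})\}$.

Up to the reflection $s\mapsto T-s$, the process $M$ is obtained by the same rule from the reversed path. By reversibility, it has the law of $\Xi$ on $[0,T]$. Letting $\Lambda$ increase to $\mathbb R^d$ proves (a).

*(b)* Let $C$ be a cube and $B=C^+$. Let $\mathcal A$ be a measurable set of $n$-point configurations in $B$, and let $\varepsilon<\min(z,T)$. Consider the event that the points of $M$ in $B$ up to time $T$ project onto a configuration in $\mathcal A$ and all satisfy $u\le\varepsilon$ and $s\le\varepsilon$. Since $M$ is Poisson, this event has probability
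$$e^{-zT|B|}\varepsilon^{2n}\sigma_B(\mathcal A).\tag{18}$$

The event occurs if $\Phi_B\in\mathcal A$ and the following three things happen.

1. Before time $\varepsilon$, there is no proposal in $B^+$ and no death in $\partial B$.
2. The points of $\Phi_B$ die before time $\varepsilon$ and receive heights at most $\varepsilon$.
3. All proposals in $B$ during $(\varepsilon,T]$ lie in $C$, are accepted, and survive until $T$.

Condition on $\Phi$. The probability of the first event tends to one as $\varepsilon\to0$.

Given the first event and the order of the deaths, the second has probability
$$(1-e^{-\varepsilon})^n\prod_{i=1}^n\min(1,\varepsilon/\lambda_i),$$
where the $\lambda_i$ are the conditional intensities at the successive deaths. Their product is $\lambda(\Phi_B,\Phi_{\partial B})$ for every order. After division by $\varepsilon^{2n}$, this probability tends to $1/\lambda(\Phi_B,\Phi_{\partial B})$, with the convention $1/0=\infty$.

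In the third event the frame $\partial C$ stays empty, so the outside plays no role. Its conditional probability tends to $e^{-zT|B|}Z^{(T)}$, where
$$Z^{(T)}=\int\lambda(\omega,\emptyset)(1-e^{-T})^{|\omega|}\,\sigma_C(d\omega).$$

Comparing with (18) and applying Fatou's lemma, we get
$$\mathbf E_Q\frac{\mathbf 1_{\mathcal A}(\Phi_B)}{\lambda(\Phi_B,\Phi_{\partial B})}\le\frac{\sigma_B(\mathcal A)}{Z^{(T)}}.$$
Now $\lambda(\Phi_B,\Phi_{\partial B})\le w(\Phi_B):=\lambda(\Phi_C,\emptyset)z^{|\Phi_{\partial C}|}$. As $n$ and $\mathcal A$ are arbitrary, $Q_B\le w\,\sigma_B/Z^{(T)}$.

Split each point according to $1=(1-e^{-T})+e^{-T}$ and use $\lambda\le z$. This gives $Z_C(\emptyset)\le Z^{(T)}\exp(ze^{-T}|C|)$. Integrating over $\partial C$, we conclude that
$$Q_C\le\exp\big(z|\partial C|+ze^{-T}|C|\big)\,\gamma_C^\emptyset.$$
Hence $K(Q)\le ze^{-T}$. The last assertion follows from (a) and Proposition 1 by letting $T\to\infty$. ∎

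## Appendix A. A lower bound at exact values of the sufficient statistic

The following bound concerns a single value of the statistic. It is uniform in the boundary condition and remains valid at phase coexistence.

**Theorem 9.** *Assume **[Exp]**. Let $\tau\in\mathbb R^p$ be such that $\psi(\theta)+\theta\cdot\tau\to\infty$ as $|\theta|\to\infty$, with a minimizer $\theta^\star\in\Theta$. Consider cubes $B$ of side $L\to\infty$, arbitrary outside configurations $\eta_B$, and $t_B\in\mathbb Z^p$ with $t_B/|B|\to\tau$. Then*
$$\liminf|B|^{-1}\log W_B^{\theta^\star}(t_B|\eta_B)\ge\psi(\theta^\star).$$

*Proof. First step: approximation by finitely many block values.* For integers $n\ge1$ with $2^n>D$, let $C_n$ be a cube of side $2^n-D$. Define
$$\nu_n(y)=W^{\theta^\star}_{C_n}(y|\emptyset),\qquad F_n=\{y:\nu_n(y)>0,\ |y|\le n2^{nd}\},$$
$$\psi_n(a)=2^{-nd}\log\sum_{y\in F_n}\nu_n(y)e^{-a\cdot y}.$$

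The cube $C_{n+1}$ contains $2^d$ non-interacting copies of $C_n$. Hence $\nu_{n+1}\ge\nu_n^{*2^d}$, and any sum of $2^d$ elements of $F_n$ lies in $F_{n+1}$. So $\psi_n$ increases with $n$. Clearly $\psi_n(a)\le\psi(\theta^\star+a)$.

Conversely, fix $\ell>0$ and a finite set $F$ of values attainable in $[0,\ell)^d$. The cube $C_n$ contains $\lfloor2^n/(\ell+D)\rfloor^d$ non-interacting copies of $[0,\ell)^d$. For large $n$, any sum of that many elements of $F$ belongs to $F_n$. Taking the supremum over $F$ and $\ell$ gives
$$\psi_n(a)\uparrow\psi(\theta^\star+a)\qquad\text{for all }a\in\mathbb R^p.$$

*Second step: a block law with the right mean.* The function $\Psi(a)=\psi(\theta^\star+a)+a\cdot\tau$ is minimal at $0$. Choose a ball centered at $0$ on whose boundary $\Psi>\Psi(0)+1$, and fix $\varepsilon>0$.

The continuous functions $\psi_n(a)+a\cdot\tau$ increase to $\Psi$. By compactness, for large $n$ they exceed $\Psi(0)-\varepsilon$ on the closed ball and $\Psi(0)+1$ on its boundary. At $0$ they are at most $\Psi(0)$. Fix such an $n$, large enough that $F_n$ generates $\mathbb Z^p$. The minimum over the ball is attained at an interior point $a_n$, where the gradient vanishes.

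Therefore the probability $w(y)\propto\nu_n(y)e^{-a_n\cdot y}$, which is positive on all of $F_n$, satisfies
$$\sum_yw(y)\,y=2^{nd}\tau,\qquad 2^{-nd}\sum_yw(y)\log\frac{\nu_n(y)}{w(y)}=\psi_n(a_n)+a_n\cdot\tau\ge\psi(\theta^\star)-\varepsilon.\tag{19}$$

*Third step: reaching the exact value.* The cube $B$ contains $m=\lfloor(L-D)/2^n\rfloor^d$ copies of $C_n$ which interact neither with each other nor with $\eta_B$. Leaving the rest of $B$ empty gives
$$W_B^{\theta^\star}(t_B|\eta_B)\ge\nu_n^{*m}(t_B).$$

By (19), the integer vector $t_B-\sum_y\lfloor mw(y)\rfloor y$ is $o(m)$. Since $F_n$ generates $\mathbb Z^p$, this vector is an integer combination of the nonzero elements of $F_n$ with coefficients $o(m)$. Add these coefficients to the numbers $\lfloor mw(y)\rfloor$, and adjust the number attached to $0\in F_n$ so that the total is $m$. We obtain integers $m_y=mw(y)+o(m)$, positive for large $L$, with
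$$\sum_ym_y=m,\qquad\sum_ym_y\,y=t_B.$$

Stirling's formula now gives
$$\log\nu_n^{*m}(t_B)\ge\log\Big(m!\prod_{y\in F_n}\frac{\nu_n(y)^{m_y}}{m_y!}\Big)=m\sum_yw(y)\log\frac{\nu_n(y)}{w(y)}+o(m).$$
Since $m\sim2^{-nd}|B|$, (19) bounds the lower limit by $\psi(\theta^\star)-\varepsilon$ from below. As $\varepsilon$ is arbitrary, the theorem follows. ∎
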